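\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\dd}{{\mathrm d}}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Cyclic covers branched along hyperplanes]{A short proof of the generalized
Hodge conjecture for some cyclic covers branched along hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ be prime, and let $X$ be a toroidal resolution of the $d$-fold cyclic cover of
projective space branched along $d$ hyperplanes with normal crossings. Arapura proved that
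sub Hodge structures of $H^r(X,\Q)$ of level less than $r$ are spanned by algebraic cycles,
so that $X$ satisfies the generalized Hodge conjecture. We give a short proof in which no
Hodge number, Betti number or Euler characteristic is computed. It rests on the fact that
$\OO(-1)$ has no cohomology. A lemma used along the way also gives his theorem on the
Beilinson-Hodge conjecture.
\end{abstract}
\maketitle

The purpose of this note is to simplify the proofs of the two theorems of Arapura
\cite{arapura} on cyclic covers $Y\to\PP^n$ with equation $y^d=f(x_0,\ldots,x_n)$. Write
$D$ for the divisor of $f$, and $U\subset Y$ for the locus where $f\neq0$. In the main
theorem \cite[thm 3.2]{arapura}, $d$ is prime, $D$ consists of $d$ hyperplanes with normal
crossings, and $X$ is any toroidal resolution of $Y$. The assertion is that a sub Hodge
structure of $H^r(X,\Q)$ with no $(r,0)$ part is spanned by algebraic cycles.

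The original proof, which is the only one we know of, compares two dimensions. It uses the
Hodge theory of the orbifold $Y$, the Esnault-Viehweg description of its eigenspaces, and a
vanishing theorem derived from hard Lefschetz, in order to express the Hodge numbers as
Euler characteristics. These are evaluated with a generating function of Hirzebruch, and
their sum is matched with a lower bound coming from the rational representations of the
covering group. The passage from $Y$ to $X$ uses the theory of motivic dimension. Related
computations for covers branched along hyperplanes can be found in \cite{sxz, torres}.

We replace all of this by a direct look at one eigenspace in the cohomology of the smooth
variety $U$. Its classes come from the complex of logarithmic forms multiplied by $y$, whose
terms are the sheaves $\Omega^p_{\PP^n}(\log D)(-1)$. For $p<n$, adding or removing a
hyperplane does not change the cohomology of this sheaf. So we may take $D$ to be the
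coordinate hyperplanes, and then the sheaf is a sum of copies of $\OO(-1)$. Hence only
$n$-forms contribute, and these are holomorphic on $X$. A rational class with no $(r,0)$
part therefore has no component in this eigenspace. As $d$ is prime, it follows that the
class vanishes on $U$. It is then algebraic, because $X-U$ is built from open subsets of
affine spaces.

Several ideas are borrowed. The use of rationality to pass from one eigenspace to the others
is taken from \cite{arapura}, where it is credited to Shioda, and our stratification of
$X-U$ refines the one in \cite[prop 3.6]{arapura}. The Hodge type of the eigenspace can be
read off from the generating function in \cite[lemma 3.8]{arapura}, so our contribution is
the route to it. Twisted logarithmic complexes are a standard tool \cite{ev, esv}. Placing
such a complex between two topological ones with the same cohomology is modelled on
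Koll\'ar's approach to vanishing theorems \cite[chap 9]{kollar}. The local argument of
lemma~\ref{lemma:local} is of a kind familiar from nonresonance theorems \cite{cdo}.

That lemma also gives Arapura's other theorem \cite[thm 2.4]{arapura}, on the
Beilinson-Hodge conjecture for $U$, with no need to resolve the arrangement. This is
explained in section 2, which is not used in section 3. We neither use nor reprove the
general numerical criteria of \cite[thm 3.4 and \S 4]{arapura}.

\section{Preliminaries on eigenspaces}

Varieties are complex, and sheaves are taken in the classical topology. We need three
standard facts about a smooth variety $S$ with a smooth compactification $\bar S$. For the
first two, see \cite[2.3.5, 3.2.17]{deligne} and \cite{ps}.

\begin{enumerate}
\item[(F1)] The image of $H^r(\bar S,\Q)\to H^r(S,\Q)$ is $W_rH^r(S,\Q)$. It is a pure Hodge
structure of weight $r$, functorial in $S$. In particular it is zero when $r>0$ and $S$ is
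Zariski open in $\C^m$, since restriction from $\PP^m$ factors through $H^r(\C^m,\Q)=0$.

\item[(F2)] The functor $W_r$ is exact on mixed Hodge structures. If $T\subset S$ is smooth
and closed of codimension $c$, the Gysin sequence
$$H^{r-2c}(T,\Q)(-c)\to H^r(S,\Q)\to H^r(S-T,\Q)$$
is an exact sequence of mixed Hodge structures.

\item[(F3)] A holomorphic form $\omega$ of top degree on $S$ with
$\int_S|\omega\wedge\bar\omega|<\infty$ extends holomorphically to $\bar S$. (Use Laurent
series at smooth points of the boundary divisor, and Hartogs' theorem elsewhere.)
\end{enumerate}

Fix $d\ge2$ and $\zeta=e^{2\pi\sqrt{-1}/d}$. Let $Z$ be a smooth projective variety of
dimension $n\ge1$, and let $f$ be a nonzero section of the $d$th power of a line bundle, with
divisor $D$. Let $j:V=Z-D\to Z$ be the inclusion. The equation $y^d=f$ defines an unramified
cover $\pi:U\to V$, with deck transformation $g:y\mapsto\zeta y$. The map $\pi^*$ identifies
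$H^r(V,\Q)$ with the $g^*$-invariant part of $H^r(U,\Q)$ as a mixed Hodge structure. A
subscript $\lambda$ will denote the $\lambda$-eigenspace of $g^*$. Set
$$L_\lambda=(\pi_*\C_U)_\lambda,\qquad
\A^\bullet_\lambda=(j_*\pi_*\A^\bullet_U)_\lambda,$$
where $\A_U^\bullet$ is the complex of complex valued $C^\infty$ forms. The inclusion
$j_!L_\lambda\subset\A^\bullet_\lambda$ induces on hypercohomology the natural map
$H^r_c(U,\C)_\lambda\to H^r(U,\C)_\lambda$.

Consider the following condition.
\begin{enumerate}
\item[$(*)$] Each point of $D$ is the origin of analytic coordinates $z_1,\ldots,z_n$ in
which $D$ is the divisor of a polynomial $\varphi$ that is homogeneous, of degree $a$ prime
to $d$, in some subset $z_1,\ldots,z_s$ of the variables.
\end{enumerate}
It holds, with $s=1$, at any point where $D$ has normal crossings and multiplicities prime
to $d$.

\begin{lemma}\label{lemma:local}
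If $(*)$ holds and $\lambda\ne1$ is a $d$th root of unity, then
$j_!L_\lambda\subset\A^\bullet_\lambda$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Over $V$ this is the Poincar\'e lemma. Let $\Delta$ be a small polydisk centred at a point of
$D$, in coordinates as above. After absorbing a $d$th root of a unit into $y$, the part of
$U$ over $\Delta$ is $U_\Delta=\{y^d=\varphi(z)\neq0\}$. For $0\le t\le1$, multiply
$z_1,\ldots,z_s$ by $e^{2\pi\sqrt{-1}t}$ and $y$ by $e^{2\pi\sqrt{-1}at/d}$. This is a
homotopy from the identity of $U_\Delta$ to $g^a$. Since $\lambda^a\neq1$, we get
$H^*(U_\Delta,\C)_\lambda=0$. So both complexes have zero stalk cohomology along $D$.
\end{proof}

\section{Beilinson-Hodge cycles}

The Beilinson-Hodge conjecture for a smooth variety $S$ asks that
$$CH^r(S,r)\otimes\Q\to\Hom_{MHS}(\Q(-r),H^r(S,\Q))$$
be onto for every $r\ge1$.

\begin{lemma}\label{lemma:descent}
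If $(*)$ holds, the conjecture for $V$ implies the conjecture for $U$.
\end{lemma}

\begin{proof}
Let $\alpha:\Q(-r)\to H^r(U,\Q)$ be a morphism. The image of $\alpha-g^*\alpha$ lies in the
sum of the eigenspaces with $\lambda\ne1$. By lemma~\ref{lemma:local} it comes from
$H^r_c(U,\C)$, hence from a smooth compactification, so it lies in $W_r$. As $\Q(-r)$ has
weight $2r>r$, we get $\alpha=g^*\alpha$. Thus $\alpha$ is pulled back from $V$, and the
cycle map commutes with pull back.
\end{proof}

\begin{thm}[Arapura]
Let $Z=\PP^n$, and let $f$ be a form whose degree is a positive multiple of $d$. Then $U$
satisfies the Beilinson-Hodge conjecture under either of these hypotheses.
\begin{enumerate}
\item[(a)] $D=\sum a_iD_i$ for distinct hyperplanes $D_i$, each $a_i$ is prime to $d$, and so
is $\sum_{D_i\ni p}a_i$ at each point $p$ where $D$ does not have normal crossings.
\item[(b)] $n=2$, and the pull back of $D$ to some log resolution has all multiplicities
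prime to $d$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (a), condition $(*)$ holds with $s=1$ at the normal crossing points, and with $s=n$
in affine coordinates at the others. By Brieskorn \cite[lemma 5]{brieskorn}, the algebra
$H^*(V,\Q)$ is generated by the classes $\frac1{2\pi\sqrt{-1}}\dd\log u$ of units $u$. These
come from $CH^1(V,1)$, and the cycle map respects products, so lemma~\ref{lemma:descent}
applies.

In case (b), omit any blow ups lying over $V$ and replace $Z$ by the log resolution. Then
$(*)$ holds. The conjecture for $V$ is true for $r=1$ because $H^1(V,\Q)$ is spanned by
classes of units, and for $r>2$ because $V$ is an affine surface. For $r=2$ it is true for
all smooth rational varieties, by Chatzistamatiou \cite{chat}.
\end{proof}

The results of Brieskorn and Chatzistamatiou play the same role in \cite{arapura}. The
further assumption made there in case (b), that $f$ has a linear factor, is not needed.

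\section{Sub Hodge structures of toroidal resolutions}

From now on $Z=\PP^n$ and $f=h_1\cdots h_d$, where the linear forms $h_i$ define distinct
hyperplanes with normal crossings. In particular $(*)$ holds. Let $Y\subset\PP^{n+1}$ be the
hypersurface $y^d=f$.

We recall what a toroidal resolution of $Y$ looks like. Partition $D$ into strata according to
which of the forms $h_1,\ldots,h_d,x_0,\ldots,x_n$ vanish. A stratum $B$ is open in a linear
subspace and lies in some chart $x_l\ne0$, so it is Zariski open in an affine space. Also
$\bar B-B$ is a union of strata of smaller dimension. Set $x_l=1$, and renumber so that
$h_1,\ldots,h_k$ are the $h_i$ which vanish on $B$. The map
$$(z_1,\ldots,z_k)=(h_1h_{k+1}\cdots h_d,\ h_2,\ \ldots,\ h_k):N\to\C^k$$
is smooth on a Zariski neighbourhood $N$ of $B$ in $\{h_{k+1}\cdots h_d\neq0\}$, and it sends
$B$ to $0$. Over $N$, the variety $Y$ is the pull back of the toric variety
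$M=\{y^d=z_1\cdots z_k\}$. These charts make $(Y,U)$ a toroidal embedding. A toroidal
resolution $X\to Y$ is one given by a subdivision of its cone complex
\cite[chap II, \S 2]{kkms}. It is an isomorphism over $U$, and
\begin{equation}\label{eq:chart}
X|_N\cong N\times_{\C^k}\tilde M,
\end{equation}
where $\tilde M\to M$ is the toric modification defined by the subdivision of the cone of
$M$. The choice of chart does not matter here: $X$ is constructed by adjoining Laurent
monomials in $y,z_1,\ldots,z_k$ to $\OO_Y$, and another chart only changes these by units.
Fix any such $X$.

The level of a Hodge structure $H$ is the largest $|p-q|$ with $H^{pq}\neq0$. The generalized
Hodge conjecture \cite{groth} predicts that a sub Hodge structure of $H^r(X,\Q)$ of level at
most $r-2c$ is supported in codimension at least $c$.

\begin{thm}[Arapura]\label{thm:main}
Let $d$ be prime. Every sub Hodge structure $H\subset H^r(X,\Q)$ of level at most $r-2$
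consists of classes of algebraic cycles with rational coefficients. Consequently $X$
satisfies the generalized Hodge conjecture.
\end{thm}

An irreducible such $H$ is therefore the line spanned by one cycle. The last assertion
follows from the first, since the conjecture is empty for $c=0$, while for $c\ge1$ a nonzero
$H$ of level at most $r-2c$ is spanned by cycles of codimension $r/2\ge c$. The next three
statements hold for every $d\geq 2$.

\begin{lemma}\label{lemma:acyclic}
Let $E\subset\PP^n$ be any union of hyperplanes with normal crossings. For $0\le p<n$, all
cohomology groups of $\Omega^p_{\PP^n}(\log E)(-1)$ vanish.
\end{lemma}

\begin{proof}
We use induction on $p$. For $p=0$ the sheaf is $\OO(-1)$. Let $p>0$, and suppose that
$E=E'+P$ with $P\cong\PP^{n-1}$ a hyperplane. Twist the residue sequence
$$0\to\Omega^p_{\PP^n}(\log E')\to\Omega^p_{\PP^n}(\log E)\to
\Omega^{p-1}_P(\log E'|_P)\to0$$
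by $\OO(-1)$. The last term then has no cohomology, by induction. So the groups in question
do not change when we remove a component of $E$, or add a general hyperplane. We may
therefore assume that $E$ has $n+1$ components, and take them to be the coordinate
hyperplanes. Now the forms $\dd\log(x_i/x_0)$ trivialize $\Omega^1_{\PP^n}(\log E)$, so our
sheaf is a sum of copies of $\OO(-1)$.
\end{proof}

\begin{prop}\label{prop:forms}
Every class in $H^r(U,\C)_\zeta$ is represented by the restriction of a holomorphic $r$-form
on $X$. The group is zero unless $r=n$.
\end{prop}

\begin{proof}
Over the chart $x_l\neq0$, let $w=y/x_l$, and let $K^p\subset\A^p_\zeta$ be the sheaf of
forms $w\,\pi^*\eta$ with $\eta\in\Omega^p_{\PP^n}(\log D)$. The functions $y/x_l$ transform
like the local generators $1/x_l$ of $\OO(-1)$, so these sheaves patch to give
$$K^p\cong\Omega^p_{\PP^n}(\log D)(-1).$$
They form a subcomplex, because $\dd w/w=\frac1d\,\dd\log(f/x_l^d)$. A section of $L_\zeta$
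is $w$ times a $g$-invariant holomorphic function, so we have inclusions of complexes
$$j_!L_\zeta\subset K^\bullet\subset\A^\bullet_\zeta.$$
The composite is a quasi-isomorphism by lemma~\ref{lemma:local}. Therefore
$\mathbb H^r(K^\bullet)\to H^r(U,\C)_\zeta$ is onto.

By lemma~\ref{lemma:acyclic}, the inclusion $K^n[-n]\subset K^\bullet$ induces an isomorphism
$H^{r-n}(K^n)\cong\mathbb H^r(K^\bullet)$. The sheaf $K^n\cong\OO(d-n-2)$ has no higher
cohomology, since $d-n-2\ge-n$. So $H^r(U,\C)_\zeta=0$ for $r\ne n$, and every class of
degree $n$ is represented by a global section $\omega$ of $K^n$.

Near a point of $D$, choose coordinates with $w^d=z_1\cdots z_k$. Then $\omega$ is a
holomorphic multiple of
$$(z_1\cdots z_k)^{\frac1d-1}\,\dd z_1\wedge\cdots\wedge\dd z_n.$$
Since $|z|^{\frac2d-2}$ is integrable on a disk and $\PP^n$ is compact, $\omega$ is square
integrable on $U$. It extends to $X$ by (F3).
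\end{proof}

\begin{lemma}\label{lemma:boundary}
The kernel of $H^r(X,\Q)\to H^r(U,\Q)$ is spanned by algebraic cycles.
\end{lemma}

\begin{proof}
By \eqref{eq:chart}, the part of $X$ over a stratum $B$ is the product of $B$ with the fibre
of $\tilde M$ over $0\in\C^k$. This fibre is a finite union of torus orbits $O$. So $X-U$ is
a disjoint union of pieces $B\times O$, each isomorphic to a Zariski open subset of an affine
space. List them as $S_1,\ldots,S_m$ by decreasing $\dim B$, breaking ties by decreasing
$\dim O$. The closure of a piece meets no earlier piece. Thus
$U_i=U\cup S_1\cup\cdots\cup S_i$ is open in $X$, and $S_i$ is closed in $U_i$.

Suppose that $\alpha\in H^r(X,\Q)$ vanishes on $U_{i-1}$, and let $c$ be the codimension of
$S_i$. By (F1) and (F2), $\alpha|_{U_i}$ is the Gysin image of a class in
$W_{r-2c}H^{r-2c}(S_i,\Q)$. If $r\neq2c$, this group is zero by (F1). If $r=2c$, its image is
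spanned by the restriction of the cycle class $[\bar S_i]$. So after subtracting an algebraic
class, $\alpha$ vanishes on $U_i$. Starting from $U_0=U$ and continuing to $U_m=X$ proves the
lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
We may assume that $H\neq0$, so that $r\ge2$. Let $\alpha\in W=W_rH^r(U,\Q)$ be the
restriction of an element of $H$. By lemma~\ref{lemma:boundary}, it is enough to show that
$\alpha=0$.

By the assumption on the level, the $(r,0)$ component of $\alpha$ is zero. Since $g^*$ is an
automorphism of the pure Hodge structure $W$, the same is true of
$$\beta=\sum_{i=0}^{d-1}\zeta^{-i}(g^*)^i\alpha.$$
But $g^*\beta=\zeta\beta$, so $\beta$ has type $(r,0)$ by proposition~\ref{prop:forms}.
Therefore $\beta=0$.

For any linear map $\ell:W\to\Q$, the rational polynomial
$\sum_{i=0}^{d-1}\ell((g^*)^i\alpha)\,t^i$ thus vanishes at $\zeta^{-1}$. As $d$ is prime, it
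is a constant multiple of $1+t+\cdots+t^{d-1}$. Comparing the first two coefficients for all
$\ell$ gives $g^*\alpha=\alpha$. Hence $\alpha$ comes from $W_rH^r(V,\Q)$. This is zero by
(F1), because $V$ is open in the affine space $h_1\neq0$.
\end{proof}

The argument also covers the other family of examples in \cite[cor 3.9]{arapura}.

\begin{cor}
Theorem~\ref{thm:main} remains true for $Z=(\PP^1)^n$, when $D$ is the union of the preimages
of $d$ distinct points from each factor.
\end{cor}

\begin{proof}
Here $K^p\cong\Omega^p_Z(\log D)(-1,\ldots,-1)$ is a sum of exterior products of $p$ copies
of $\OO_{\PP^1}(d-3)$ and $n-p$ copies of $\OO_{\PP^1}(-1)$. By the K\"unneth formula, it has
no cohomology for $p<n$, and no higher cohomology for $p=n$. Stratify each factor by its $d$
points and their complement, and take for $B$ the products of such strata which lie in $D$.
These, and $V$, are open in affine spaces. The rest of the proof is unchanged.
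\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[A]{arapura} D. Arapura, {\em Hodge theory of cyclic covers branched over a union of
hyperplanes}, arXiv:1201.6403.

\bibitem[B]{brieskorn} E. Brieskorn, {\em Sur les groupes de tresses}, S\'eminaire Bourbaki
1971/72, Lecture Notes in Math. 317, Springer (1973).

\bibitem[C]{chat} A. Chatzistamatiou, {\em On the Beilinson-Hodge conjecture for $H^2$ and
rational varieties}, Math. Res. Lett. 19 (2012); arXiv:1104.4976.

\bibitem[CDO]{cdo} D. Cohen, A. Dimca, P. Orlik, {\em Nonresonance conditions for
arrangements}, Ann. Inst. Fourier 53 (2003); arXiv:math/0210409.

\bibitem[D]{deligne} P. Deligne, {\em Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem[ESV]{esv} H. Esnault, V. Schechtman, E. Viehweg, {\em Cohomology of local systems on
the complement of hyperplanes}, Invent. Math. 109 (1992).

\bibitem[EV]{ev} H. Esnault, E. Viehweg, {\em Logarithmic de Rham complexes and vanishing
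theorems}, Invent. Math. 86 (1986).

\bibitem[G]{groth} A. Grothendieck, {\em Hodge's general conjecture is false for trivial
reasons}, Topology 8 (1969).

\bibitem[KKMS]{kkms} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, {\em Toroidal
embeddings I}, Lecture Notes in Math. 339, Springer (1973).

\bibitem[K]{kollar} J. Koll\'ar, {\em Shafarevich maps and automorphic forms}, Princeton
University Press (1995).

\bibitem[PS]{ps} C. Peters, J. Steenbrink, {\em Mixed Hodge structures}, Springer (2008).

\bibitem[SXZ]{sxz} M. Sheng, J. Xu, K. Zuo, {\em Maximal families of Calabi-Yau manifolds
with minimal length Yukawa coupling}, arXiv:1211.3646.

\bibitem[T]{torres} Y. Torres-Nova, {\em Geometric reciprocity for cyclic covers},
arXiv:2612.43241.

\end{thebibliography}

\end{document}
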